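\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\spb}{\mathrm{s}}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{setting}[definition]{Setting}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\title[Sharp conditions for the stability of ultracontractivity]
{Sharp conditions for the stability of ultracontractivity under perturbations}
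\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a $C_0$-semigroup maps a Banach space $X$ into a smaller Banach space $V$ with norm at most $Ct^{-\alpha}$. We prove that a Miyadera--Voigt perturbation of it maps $X$ into $V$ if and only if it leaves $V$ invariant. We also show that the perturbation theorem of Arora and Mui holds without its assumptions on the differentiability of the semigroup and on the geometry of $V$. When $t^{-\alpha}$ is replaced by a general rate, we determine exactly for which rates these conclusions remain true. As an application, we obtain a perturbation theorem for eventually positive semigroups that needs neither self-adjointness nor analyticity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Consider the heat equation with an additional linear term,
\[
 \partial_t u=\Delta u+Bu \quad\text{on }(0,\infty)\times\Omega,
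 \qquad u(0)=u_0\in L^2(\Omega),
\]
with Dirichlet conditions on a bounded domain $\Omega\subseteq\bbR^n$. If $B=0$, then all solutions are bounded for $t>0$, and $\norm{u(t)}_\infty\le Ct^{-n/4}\norm{u_0}_2$. This property is called \emph{ultracontractivity} \cite{DaviesBook}. It can survive the addition of $B$ only if bounded initial data lead to bounded solutions. We show that, for a large class of operators $B$, this necessary condition is sufficient, and that no special property of the Laplacian is involved.

In abstract terms, let $T=(T(t))_{t\ge0}$ be a $C_0$-semigroup with generator $A$ on a Banach space $X$, and let $V$ be a Banach space continuously embedded in $X$. Assume that, for some $\alpha>0$,
\begin{equation}\label{eq:power}
 \norm{T(t)}_{X\to V}\le Ct^{-\alpha}\qquad(0<t\le1).
\end{equation}
Let $B\colon\dom(A)\to X$ be bounded for the graph norm and satisfy the \emph{Miyadera--Voigt condition}
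\begin{equation}\label{eq:MV}
 \int_0^{t_0}\norm{BT(s)x}_X\dd s\le q\norm{x}_X\qquad(x\in\dom(A))
\end{equation}
for some $t_0>0$ and $q\in(0,1)$. Then $A+B$ generates a $C_0$-semigroup $S$.

The closest earlier result is due to Arora and Mui \cite[Theorem~2.5 and Remarks~2.8]{AM}. They show that $S$ inherits the bound \eqref{eq:power} under three further hypotheses. The first is a compatibility condition, which implies
\begin{equation}\label{eq:compatible}
 \norm{T(t)}_{V\to V}\le C,\qquad \norm{BT(t)x}_V\le b(t)\norm{x}_V
 \qquad(0<t\le1,\ x\in V\cap\dom(A))
\end{equation}
with $b(t)=Ct^{-\beta}$ and $\beta<1$. The second is that $T$ is immediately differentiable or that $B$ is closed. The third is that $V$ is separable or that its unit ball is closed in $X$. Other results in this direction use more structure. Davies \cite{Davies1986} treats symmetric Markov semigroups and potentials. Cholewa and Rodr\'iguez-Bernal \cite{CRB} work with a scale of spaces on which the perturbation acts, and Schwerdt \cite{Schwerdt} treats non-local Robin boundary conditions by Nash's inequality.

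Our first theorem replaces the three hypotheses by a necessary and sufficient condition. It also shows that the second and third can be deleted from the theorem of Arora and Mui.

\begin{theorem}[Invariance criterion]\label{thm:intro-criterion}
Assume \eqref{eq:power} and \eqref{eq:MV}.
\begin{enumerate}[\upshape(a)]
\item One has $S(t)X\subseteq V$ for all $t>0$ if and only if $S(t)V\subseteq V$ for all $t>0$. In this case there is $\widetilde C>0$ such that
\[
 \norm{S(t)}_{X\to V}\le\widetilde Ct^{-\alpha}\sup_{t/2\le s\le t}\norm{S(s)}_{V\to V}\qquad(0<t\le1).
\]
\item If \eqref{eq:compatible} holds with some $b\in L^1(0,1)$, then $S(t)X\subseteq V$ and $\norm{S(t)}_{X\to V}\le\widetilde Ct^{-\alpha}$ for all $t\in(0,1]$ and some $\widetilde C>0$.
\end{enumerate}
\end{theorem}

Part (a) asks nothing of the action of $B$ on $V$. For example, take $X=L^2$ and $V=L^2\cap L^\infty$. Then every Miyadera--Voigt perturbation for which $S$ is $L^\infty$-contractive preserves \eqref{eq:power}.

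Our second aim is to find out how far the power $t^{-\alpha}$ can be generalised. By a \emph{rate} we mean a non-increasing function $\phi\colon(0,1]\to[1,\infty)$. It is \emph{doubling} if $\phi(t/2)\le D\phi(t)$ for some $D$ and all $t\in(0,1]$. We call $S$ \emph{ultracontractive} if $S(t)X\subseteq V$ for all $t>0$, with no prescribed bound.

\begin{theorem}[Classification of rates]\label{thm:intro-rates}
Fix a rate $\phi$, and consider all $X,V,T,B$ that satisfy \eqref{eq:MV} and $\norm{T(t)}_{X\to V}\le\phi(t)$ for $t\in(0,1]$.
\begin{enumerate}[\upshape(a)]
\item Condition \eqref{eq:compatible} with $b\in L^1(0,1)$ always implies $\norm{S(t)}_{X\to V}\le\widetilde C\phi(t)$ on $(0,1]$ if and only if $\phi$ is doubling.
\item Invariance of $V$ under $S$ always implies that $S$ is ultracontractive if and only if $\int_0^1\log\phi(t)\dd t<\infty$.
\item Condition \eqref{eq:compatible} with $b\in L^1(0,1)$ always implies that $S$ is ultracontractive if and only if $\log\phi(t)=O(1/t)$ as $t\downarrow0$.
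\item Boundedness of $B$ on $X$ and on $V$, together with $\sup_{t\le1}\norm{T(t)}_{V\to V}<\infty$, always implies that $S$ is ultracontractive if and only if $\log\phi(t)=o(t^{-1}\log(1/t))$ as $t\downarrow0$.
\end{enumerate}
\end{theorem}

In particular, the result for bounded perturbations in \cite[Theorem~1.1]{AM} becomes false if no rate is prescribed. For (d) we also find the exact waiting time after which $S(t)X\subseteq V$ is guaranteed. There is a known parallel for differentiability. Renardy \cite{Renardy} showed that bounded perturbations can destroy it, and Doytchinov, Hrusa and Watson \cite{DHW} found that the growth condition in (d), imposed on $\norm{AT(t)}$, preserves it; see also the survey \cite{Batty}.

We derive the positive results from two theorems on pairs of semigroups that are close near time zero. These make no reference to generators and also cover perturbations outside the class \eqref{eq:MV}. Their proofs split each short time step into a smoothing part and a small part, in the manner of the Lasota--Yorke inequality \cite{LY}. The iteration over shrinking time steps is related to Coulhon's extrapolation argument \cite{Coulhon}, on which the proof in \cite{AM} rests.

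One motivation of \cite{AM} was the perturbation theory of eventually positive semigroups, which was begun by Daners and Gl\"uck \cite{DGperturbation}. Non-positive perturbations are treated in \cite[Theorem~5.1]{AM} for self-adjoint semigroups on $L^2$. We extend this to semigroups on arbitrary Banach lattices, with a time to positivity that is independent of the perturbation (Theorem~\ref{thm:positivity}).

\subsection{Organisation of the article}

Section~\ref{sec:close} contains the two theorems on close semigroups. In Section~\ref{sec:MV} we apply them to Miyadera--Voigt perturbations and prove Theorem~\ref{thm:intro-criterion}. This uses an enlargement of $V$ that is constructed in Appendix~\ref{app:W}. The examples in Section~\ref{sec:sharp} complete the proof of Theorem~\ref{thm:intro-rates}, and Section~\ref{sec:positivity} deals with eventual positivity.

\subsection{Notation}

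We refer to \cite{EN} for semigroups and to \cite{Schaefer} for Banach lattices. The bounded operators from $Y$ to $Z$ form the space $\calL(Y,Z)$, and $\calL(Y)\coloneqq\calL(Y,Y)$. Let $Y,Z$ be Banach spaces continuously embedded in $X$ and let $U\in\calL(X)$. If $UY\subseteq Z$, then $\norm{U}_{Y\to Z}$ is finite by the closed graph theorem. Otherwise we set $\norm{U}_{Y\to Z}\coloneqq\infty$. A semigroup $S$ is \emph{locally bounded on $Y$} if $\sup_{0\le t\le1}\norm{S(t)}_{Y\to Y}<\infty$. Strong continuity is assumed only where we say so.

A doubling rate satisfies
\begin{equation}\label{eq:doubling}
 \phi(\lambda t)\le D\lambda^{-\nu}\phi(t)\qquad(\lambda,t\in(0,1]),\qquad \nu\coloneqq\log_2D.
\end{equation}
For any rate $\phi$ and any $\omega>0$, let $a_k(\omega)$ be the length of the (possibly empty) interval $\{h\in(0,1]:\log\phi(h)>k\omega\}$. The layer cake formula shows that
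\begin{equation}\label{eq:layer}
 \int_0^1\log\phi(t)\dd t<\infty\quad\Longleftrightarrow\quad\sum_{k\ge1}a_k(\omega)<\infty .
\end{equation}
Such rates are called \emph{log-integrable}. By \eqref{eq:doubling}, they include all doubling rates.

\section{Transfer of ultracontractivity between close semigroups}\label{sec:close}

\subsection{Setting up}

\begin{setting}\label{set:close}
Let $V$ be a Banach space continuously embedded in a Banach space $X$. Let $S$ and $T$ be locally bounded semigroups on $X$, and let $\phi$ be a rate with $\norm{T(t)}_{X\to V}\le\phi(t)$ for $t\in(0,1]$. Write
\[
 R(h)\coloneqq S(h)-T(h).
\]
For $Y\in\{X,V\}$, we say that $S$ is \emph{close to $T$ on $Y$} if both are locally bounded on $Y$ and
\[
 \limsup_{h\downarrow0}\norm{R(h)^N}_{Y\to Y}<1\qquad\text{for some }N\in\bbN.
\]
\end{setting}

\begin{remarks}\label{rem:close}
(a) Every perturbation satisfying \eqref{eq:MV} is close to $T$ on $X$ (Proposition~\ref{prop:powers}). It is for this statement that we allow $N>1$.

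(b) Suppose that $T$ is analytic and that $B\colon\dom(A)\to X$ has sufficiently small norm with respect to the graph norm. The Neumann series for the resolvent of $A+B$ and the Cauchy integral for the semigroup give $\sup_{h\le1}\norm{R(h)}_{X\to X}<1$. So these perturbations are covered as well, although they need not satisfy \eqref{eq:MV}.

(c) The inequality in the definition must be strict. Let $T(t)x=(e^{-nt}x_n)_{n\ge1}$ on $X=\ell^2$, let $V=\dom(A)$, and let $S(t)=I$. Then \eqref{eq:power} holds and $\norm{R(h)^N}=1$ on both spaces, but $S$ is not ultracontractive.
\end{remarks}

Applying $S(r)=S(r-h)T(h)+S(r-h)R(h)$ a total of $n$ times, we obtain the identity on which this section rests:
\begin{equation}\label{eq:identity}
 S(r)=\sum_{j=1}^nS(r-jh)T(h)R(h)^{j-1}+S(r-nh)R(h)^n\qquad(r\ge nh).
\end{equation}
It also holds with the order of the factors reversed in every term.

\subsection{Closeness on one space}

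\begin{theorem}\label{thm:one}
In Setting~\ref{set:close}, let $\phi$ be log-integrable.
\begin{enumerate}[\upshape(a)]
\item Let $S$ be close to $T$ on $X$. Then $S$ is ultracontractive if and only if $S(t)V\subseteq V$ for all $t>0$. If $\phi$ is doubling, there is $\widetilde C>0$ with
\[
 \norm{S(t)}_{X\to V}\le\widetilde C\phi(t)\sup_{t/2\le s\le t}\norm{S(s)}_{V\to V}\qquad(0<t\le1).
\]
\item Let $S$ be close to $T$ on $V$, and let $V$ be dense in $X$. Then $S$ is ultracontractive. If $\phi$ is doubling, there is $\widetilde C>0$ with $\norm{S(t)}_{X\to V}\le\widetilde C\phi(t)$ for $0<t\le1$.
\end{enumerate}
\end{theorem}

The density in (b) is automatic if $T$ is strongly continuous. We treat both parts together. Put $(Y,Z)=(X,V)$ in case (a) and $(Y,Z)=(V,X)$ in case (b). Fix $N\in\bbN$, $q\in(0,1)$, $h_*\in(0,1]$ and $K\ge1$ such that
\[
 \norm{R(h)^N}_{Y\to Y}\le q,\qquad\sum_{j=0}^{N-1}\norm{R(h)^j}_{Y\to Y}\le K\qquad(0<h\le h_*).
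\]

\begin{lemma}\label{lem:expansion}
Let $r_0>r_1>\dots>0$ be such that $h_n\coloneqq(r_n-r_{n+1})/N\le h_*$ for all $n\ge0$. Suppose that
\[
 \Sigma\coloneqq\sum_{n\ge0}q^n\phi(h_n)<\infty,\qquad
 \Lambda\coloneqq\sup_{n\ge0,\ 1\le j\le N}\norm{S(r_n-jh_n)}_{Z\to Z}<\infty .
\]
Then $\norm{S(r_0)}_{X\to V}\le K\Lambda\Sigma$.
\end{lemma}

\begin{proof}
In case (a), identity \eqref{eq:identity} gives $S(r_n)=G_n+S(r_{n+1})R(h_n)^N$, where
\[
 G_n\coloneqq\sum_{j=1}^NS(r_n-jh_n)T(h_n)R(h_n)^{j-1},\qquad\norm{G_n}_{X\to V}\le K\Lambda\phi(h_n).
\]
Set $Q_0\coloneqq I$ and $Q_{n+1}\coloneqq R(h_n)^NQ_n$, so that $\norm{Q_n}_{X\to X}\le q^n$. By induction,
\[
 S(r_0)=\sum_{n=0}^{m-1}G_nQ_n+S(r_m)Q_m\qquad(m\in\bbN).
\]
As $m\to\infty$, the last term tends to $0$ in $\calL(X)$. The series converges absolutely in $\calL(X,V)$, and its sum has norm at most $K\Lambda\Sigma$.

In case (b), reverse the order of all products. The bound for $G_n$ is unchanged, $\norm{Q_n}_{V\to V}\le q^n$, and the remainder $Q_mS(r_m)$ tends to $0$ in $\calL(V)$. Hence $S(r_0)$ agrees on $V$ with $\sum_nQ_nG_n\in\calL(X,V)$. By density, the two operators agree on $X$.
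\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
\emph{Step 1: the step sizes.} Let $\omega\coloneqq\frac12\log(1/q)$ and $c_n\coloneqq a_n(\omega)+2^{-n}$. Then $\sum_nc_n<\infty$ by \eqref{eq:layer}, and $\phi(h)\le q^{-n/2}$ whenever $c_n\le h\le1$. Suppose that $2\sum_{n\ge m}c_n\le h_*$. Then every choice of
\begin{equation}\label{eq:steps}
 h_n\in[c_{n+m},2c_{n+m}]\qquad(n\ge0)
\end{equation}
satisfies $h_n\le h_*$ and $\Sigma\le q^{-m/2}\sum_nq^{n/2}<\infty$. By increasing $m$ we can make $\sum_nh_n$ as small as we wish.

\emph{Step 2: ultracontractivity.} Let $t>0$. In case (b), choose $(h_n)$ as in \eqref{eq:steps} with $N\sum_nh_n<t$, and put $r_0\coloneqq t$ and $r_{n+1}\coloneqq r_n-Nh_n$. Then $\Lambda<\infty$, since $S$ is locally bounded on $X$, and Lemma~\ref{lem:expansion} applies.

In case (a), invariance of $V$ is clearly necessary. Assume that it holds. We do not yet know that $s\mapsto\norm{S(s)}_{V\to V}$ is bounded on any interval, so the times have to be chosen with care. The sets
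\[
 \Gamma_k\coloneqq\{s\in(0,t/N):\norm{S(s)}_{V\to V}\le k\}\qquad(k\in\bbN)
\]
cover $(0,t/N)$. By Baire's theorem, some $\Gamma_k$ is dense in a non-empty open interval $J\subseteq(0,t/N)$. Pick $s_0\in\Gamma_k\cap J$, and take $m$ in Step 1 so large that $s_0-2\sum_{n\ge m}c_n\in J$. We can then choose recursively
\[
 s_{n+1}\in\Gamma_k\cap[s_n-2c_{n+m},\,s_n-c_{n+m}].
\]
Put $r_n\coloneqq Ns_n$. Then $h_n=s_n-s_{n+1}$ satisfies \eqref{eq:steps}. Moreover,
\[
 S(r_n-jh_n)=S(s_n)^{N-j}S(s_{n+1})^j,
\]
so $\Lambda\le k^N$. Lemma~\ref{lem:expansion} yields $S(r_0)X\subseteq V$. Since $r_0<t$, also $S(t)X\subseteq V$.

\emph{Step 3: doubling rates.} With $\nu$ as in \eqref{eq:doubling}, choose $\vartheta\in(0,1)$ such that $1-\vartheta\le h_*$ and $q\vartheta^{-\nu}<1$. For $t\in(0,1]$ let $r_n\coloneqq\frac t2(1+\vartheta^n)$. Then $h_n=\frac{1-\vartheta}{2N}\vartheta^nt\le h_*$, and \eqref{eq:doubling} gives
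\[
 \Sigma\le D\Big(\frac{2N}{1-\vartheta}\Big)^{\nu}\frac{\phi(t)}{1-q\vartheta^{-\nu}} .
\]
All the times $r_n-jh_n$ lie in $[t/2,t]$. Both estimates therefore follow from Lemma~\ref{lem:expansion}.
\end{proof}

\subsection{Closeness on both spaces}

Closeness on both spaces allows rates that are not log-integrable.

\begin{theorem}\label{thm:two}
In Setting~\ref{set:close}, let $S$ be locally bounded on $V$. Let $\varepsilon(h)=ch^\gamma$ with $c>0$ and $\gamma\ge0$. Suppose that there are $K\ge1$ and $h_*\in(0,1]$ such that $\varepsilon(h_*)<1$ and
\[
 \norm{R(h)^n}_{Y\to Y}\le K\varepsilon(h)^n\qquad(Y\in\{X,V\},\ n\ge0,\ 0<h\le h_*).
\]
Then $S(t)X\subseteq V$ whenever
\[
 t>\tau\coloneqq\limsup_{h\downarrow0}\frac{h\log\phi(h)}{\log(1/\varepsilon(h))}.
\]
\end{theorem}

\begin{proof}
Fix $\sigma\in(\tau,t)$. Choose $N\ge2$ so large that $s\coloneqq t/N$ satisfies $(N-1)s>\sigma$. Put
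\[
 h_n\coloneqq s/n,\qquad L_n\coloneqq n\log(1/\varepsilon(h_n)),\qquad U_n\coloneqq R(h_n)^n .
\]
There is $n_0$ such that $h_n\le h_*$ and $\log\phi(h_n)\le\sigma L_n/s$ for all $n\ge n_0$. For these $n$, the sequence $(L_n)$ increases and satisfies $L_n\ge n\log(1/\varepsilon(h_*))$. Also $L_{n+1}/L_n\to1$. We have $\norm{U_n}\le Ke^{-L_n}$ on both spaces, and \eqref{eq:identity} gives
\begin{equation}\label{eq:Un}
 \norm{S(s)-U_n}_{X\to V}\le\frac{K\phi(h_n)}{1-\varepsilon(h_*)}\sup_{r\le s}\norm{S(r)}_{V\to V}\le c_1e^{\sigma L_n/s}
\end{equation}
with $c_1$ independent of $n$.

Now use the identity $F^N-G^N=\sum_{j=0}^{N-1}F^j(F-G)G^{N-1-j}$. We estimate the left factor on $V$, the middle factor from $X$ to $V$, and the right factor on $X$. For $F=S(s)$ and $G=U_{n_0}$, this shows that $S(t)-U_{n_0}^N\in\calL(X,V)$. For $F=U_n$ and $G=U_{n+1}$, it follows from \eqref{eq:Un} that
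\[
 \norm{U_n^N-U_{n+1}^N}_{X\to V}\le2c_1NK^{N-1}\exp\big(-(N-1)L_n+\sigma L_{n+1}/s\big).
\]
Since $N-1>\sigma/s$ and $L_{n+1}/L_n\to1$, the right-hand side decays at least geometrically. As $U_n^N\to0$ in $\calL(X)$, we conclude that
\[
 S(t)=\big(S(t)-U_{n_0}^N\big)+\sum_{n\ge n_0}\big(U_n^N-U_{n+1}^N\big)\in\calL(X,V).\qedhere
\]
\end{proof}

\section{Stability under Miyadera--Voigt perturbations}\label{sec:MV}

\subsection{Setting up}

\begin{setting}\label{set:MV}
Let $T$ be a $C_0$-semigroup on $X$ with generator $A$, and let $V$ be a Banach space continuously embedded in $X$. Let $B\colon\dom(A)\to X$ be bounded for the graph norm. We consider the following conditions, in which $C\ge1$.
\begin{enumerate}[\upshape(H1)]
\item\label{H1} $\norm{T(t)}_{X\to V}\le\phi(t)$ for $t\in(0,1]$, where $\phi$ is a rate.
\item\label{H2} The Miyadera--Voigt condition \eqref{eq:MV} holds.
\item\label{H3} The compatibility condition \eqref{eq:compatible} holds with some $b\in L^1(0,1)$. In particular, $BT(t)x\in V$ for the $t$ and $x$ that occur there.
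\item\label{H4} For some $\beta\in[0,1)$, condition \ref{H3} holds with $b(t)=Ct^{-\beta}$, and also $\norm{BT(t)x}_X\le Ct^{-\beta}\norm{x}_X$ for $x\in\dom(A)$ and $t\in(0,1]$.
\end{enumerate}
\end{setting}

Conditions (S1)--(S3) of \cite[Setting~2.1]{AM} imply \ref{H1}--\ref{H3} with $\phi(t)=Ct^{-\alpha}$.

We use the Miyadera--Voigt theorem in the following form \cite[Section~III.3.c]{EN}. Under \ref{H2}, the operator $A+B$ with domain $\dom(A)$ generates a $C_0$-semigroup $S$, and $R=S-T$ satisfies
\begin{equation}\label{eq:variation}
 R(t)x=\int_0^tS(t-s)BT(s)x\dd s\qquad(x\in\dom(A),\ t\ge0).
\end{equation}
For $t\le t_0$, the Dyson--Phillips series $S(t)=\sum_{k\ge0}S_k(t)$ converges in $\calL(X)$. Here $S_0=T$, each $S_k$ is strongly continuous, and
\begin{equation}\label{eq:dyson}
 S_{k+1}(t)x=\int_0^tS_k(t-s)BT(s)x\dd s\qquad(x\in\dom(A)).
\end{equation}

Formula \eqref{eq:variation} bounds $\norm{R(h)}$ by $q\sup_{s\le h}\norm{S(s)}$, which may exceed $1$. The second factor does not accumulate when we take powers.

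\begin{proposition}\label{prop:powers}
Assume \ref{H2} and put $M\coloneqq\sup_{s\le t_0}\norm{S(s)}_{X\to X}$. Then
\[
 \norm{R(h)^n}_{X\to X}\le Mq^n\qquad(n\ge0,\ 0<h\le t_0/2).
\]
In particular, $S$ is close to $T$ on $X$.
\end{proposition}

\begin{proof}
The seminorm $p(x)\coloneqq\int_0^h\norm{BT(s)x}_X\dd s$ extends continuously from $\dom(A)$ to $X$, and $p(x)\le q\norm{x}_X$. Let
\[
 m\coloneqq\sup\{p(S(r)y):0\le r\le h,\ \norm{y}_X\le1\}<\infty .
\]
For $y\in\dom(A)$ and $r\le h$, formula \eqref{eq:variation} and $r+h\le t_0$ give
\[
 p(S(r)y)\le\int_r^{r+h}\norm{BT(s)y}_X\dd s+m\int_0^r\norm{BT(s)y}_X\dd s\le q\max\{1,m\}\norm{y}_X .
\]
Hence $m\le q\max\{1,m\}$, which forces $m\le q$. Using \eqref{eq:variation} again, we obtain
\[
 p(R(h)x)\le q\,p(x),\qquad\norm{R(h)x}_X\le Mp(x),
\]
first for $x\in\dom(A)$ and then, by density, for $x\in X$. Therefore $\norm{R(h)^nx}_X\le Mq^{n-1}p(x)\le Mq^n\norm{x}_X$ for $n\ge1$. The case $n=0$ holds because $M\ge1$.
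\end{proof}

\subsection{Preserving ultracontractivity under the compatibility condition}

\begin{theorem}\label{thm:MV}
In Setting~\ref{set:MV}, assume \ref{H1}--\ref{H3}.
\begin{enumerate}[\upshape(a)]
\item If $\phi$ is doubling, then $\norm{S(t)}_{X\to V}\le\widetilde C\phi(t)$ for all $t\in(0,1]$ and some $\widetilde C>0$.
\item If $\limsup_{h\downarrow0}h\log\phi(h)<\infty$, then $S$ is ultracontractive.
\item If \ref{H4} holds, then $S(t)X\subseteq V$ whenever
\[
 t>\tau_\beta(\phi)\coloneqq\frac1{1-\beta}\limsup_{h\downarrow0}\frac{h\log\phi(h)}{\log(1/h)} .
\]
\end{enumerate}
\end{theorem}

The hypotheses on $V$ in \cite{AM} serve to ensure that certain $X$-valued integrals lie in $V$. We avoid this question by working in the space
\begin{equation}\label{eq:W}
 W\coloneqq\{x\in X:\norm{x}_W<\infty\},\qquad\norm{x}_W\coloneqq\sup_{0<r\le1}\norm{T(r)x}_V ,
\end{equation}
and returning to $V$ at the end. The properties of $W$ that we need are proved in Proposition~\ref{prop:W}.

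\begin{lemma}\label{lem:W}
Assume \ref{H1}--\ref{H3} and put $\eta(t)\coloneqq C\int_0^tb(s)\dd s$.
\begin{enumerate}[\upshape(a)]
\item If $h\le\min\{1,t_0\}$ and $\eta(h)\le\frac12$, then $\norm{R(h)}_{W\to W}\le2C\eta(h)$. In particular, $S$ is locally bounded on $W$.
\item If $0<s<t$ and $S(s)X\subseteq W$, then $\norm{S(t)}_{X\to V}\le\norm{S(t)}_{X\to W}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We claim that $\norm{S_k(t)}_{W\to W}\le C\eta(t)^k$ for $t\le\min\{1,t_0\}$. For $k=0$, this is part of Proposition~\ref{prop:W}(a). Assume the claim for $k$, and let $x\in V\cap\dom(A)$. The integrand in \eqref{eq:dyson} is continuous in $X$, and $\norm{BT(s)x}_W\le Cb(s)\norm{x}_V$. Proposition~\ref{prop:W}(b) therefore gives
\[
 \norm{S_{k+1}(t)x}_W\le C\eta(t)^{k+1}\norm{x}_V .
\]
For general $x\in W$, apply this to the approximating sequence from Proposition~\ref{prop:W}(c). Since $\norm{\cdot}_W$ is lower semicontinuous on $X$, the claim follows for $k+1$. Summing over $k\ge1$ proves the estimate. Local boundedness follows from the semigroup law, because $\eta(h)\to0$ as $h\downarrow0$.

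(b) Let $x\in X$ and $y\coloneqq S(t)x\in W$. For $0<h<t-s$ set
\[
 y_h\coloneqq T(h)S(t-h)x=y-R(h)S(t-h-s)S(s)x .
\]
By (a), $y_h\to y$ in $W$ as $h\downarrow0$. The difference $y_h-y_{h'}$ lies in the range of $T(\min\{h,h'\})$. By Proposition~\ref{prop:W}(d), the family $(y_h)$ is thus Cauchy in $V$. Its limit in $V$ must be $y$, and $\norm{y}_V=\lim\norm{y_h}_V\le\lim\norm{y_h}_W=\norm{y}_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MV}]
By Lemma~\ref{lem:W}(b), it suffices to prove each assertion with $W$ in place of $V$. Note that $\norm{T(t)}_{X\to W}\le C\phi(t)$, that $S$ and $T$ are locally bounded on $W$, and that $\norm{R(h)}_{W\to W}\to0$ as $h\downarrow0$.

(a) This follows from Proposition~\ref{prop:powers} and Theorem~\ref{thm:one}(a).

(b) Let $L\coloneqq\limsup_{h\downarrow0}h\log\phi(h)$. For $\theta\in(0,1)$, consider the real interpolation space $X_\theta\coloneqq(X,W)_{\theta,\infty}$. It satisfies $W\hookrightarrow X_\theta\hookrightarrow X$ and
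\[
 \norm{y}_{X_\theta}\le\norm{y}_X^{1-\theta}\norm{y}_W^\theta,\qquad
 \norm{U}_{X_\theta\to X_\theta}\le\norm{U}_{X\to X}^{1-\theta}\norm{U}_{W\to W}^\theta;
\]
see \cite[Chapter~1]{Lunardi}. Hence $S$ is locally bounded on $X_\theta$ and $\norm{R(h)}_{X_\theta\to X_\theta}\to0$. Moreover, for some $c_2\ge1$,
\[
 \norm{T(h)}_{X\to X_\theta}\le c_2\phi(h)^\theta,\qquad\norm{T(h)}_{X_\theta\to W}\le c_2\phi(h)\qquad(0<h\le1).
\]
We apply Theorem~\ref{thm:two} twice, both times with $\gamma=0$. For the pair $(X,X_\theta)$, Proposition~\ref{prop:powers} allows the choice $\varepsilon\equiv q$. This gives $S(t)X\subseteq X_\theta$ for $t>\theta L/\log(1/q)$. For the pair $(X_\theta,W)$, the constant $\varepsilon$ can be taken arbitrarily small. This gives $S(t)X_\theta\subseteq W$ for all $t>0$. Thus $S(t)X\subseteq W$ for all $t>\theta L/\log(1/q)$, and $\theta$ is arbitrary.

(c) By \eqref{eq:variation} and Lemma~\ref{lem:W}(a), there is $c>0$ such that $\norm{R(h)}\le ch^{1-\beta}$ on both $X$ and $W$ for small $h$. Apply Theorem~\ref{thm:two} with $\gamma=1-\beta$.
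\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-criterion}]
We may assume $C\ge1$, so that $\phi(t)=Ct^{-\alpha}$ is a doubling rate. Part (a) follows from Proposition~\ref{prop:powers} and Theorem~\ref{thm:one}(a). Part (b) is Theorem~\ref{thm:MV}(a).
\end{proof}

\section{Applications and examples: optimality of the rates}\label{sec:sharp}

All examples in this section are perturbations of one transport semigroup. Let $\phi$ be a rate. For $k\in\bbN$, choose lengths $h_k\in(0,1]$ and weights $0<m_k\le w_k\le\phi(h_k)m_k$. Let $X$ and $V$ consist of the sequences $f=(f_k)$ with $f_k\in L^1(0,h_k)$ for which
\[
 \norm{f}_X\coloneqq\sum_km_k\norm{f_k}_1\qquad\text{and}\qquad\norm{f}_V\coloneqq\sum_kw_k\norm{f_k}_1,
\]
respectively, are finite. Define $(T(t)f)_k(x)\coloneqq f_k(x-t)$ for $t<x<h_k$, and $0$ otherwise. This is a positive $C_0$-semigroup of contractions on both spaces. Its generator on $X$ is $Af=(-f_k')$, with
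\[
 \dom(A)=\{f\in X:f_k\in W^{1,1}(0,h_k),\ f_k(0)=0,\ (f_k')\in X\}.
\]
Since $(T(t)f)_k=0$ for $t\ge h_k$, we have $\norm{T(t)}_{X\to V}\le\sup_{h_k>t}\phi(h_k)\le\phi(t)$. So \ref{H1} holds. Note also that $\norm{f_k}_\infty\le\norm{f_k'}_1$ for $f\in\dom(A)$.

\subsection{Feedback within each interval}

We first show that no part of Theorem~\ref{thm:MV} can be improved.

\begin{theorem}\label{thm:sharp}
Let $\phi$ be a rate.
\begin{enumerate}[\upshape(a)]
\item If $\phi$ is not doubling, there are $X,V,T,B$ satisfying \ref{H1}--\ref{H3} such that $\sup_{0<t\le1}\norm{S(t)}_{X\to V}/\phi(t)=\infty$.
\item If $\limsup_{h\downarrow0}h\log\phi(h)=\infty$, there are $X,V,T,B$ satisfying \ref{H1}--\ref{H3} such that $S(t)X\not\subseteq V$ for every $t>0$.
\item For each $\beta\in[0,1)$, there are $X,V,T,B$ satisfying \ref{H1}--\ref{H4} such that $S(t)X\not\subseteq V$ for $0<t<\tau_\beta(\phi)$. If $\beta=0$, then $B$ is bounded on $X$ and on $V$.
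\end{enumerate}
\end{theorem}

\begin{proof}
Take $m_k=1$ and $w_k=\phi(h_k)$. Given $\delta_k\in(0,\frac14]$ and $\varepsilon_k\in(0,\frac12]$, let $I_k\coloneqq(0,\delta_kh_k)$ and $J_k\coloneqq((1-\delta_k)h_k,h_k)$. Define
\[
 (Bf)_k\coloneqq\frac{\varepsilon_k}{(\delta_kh_k)^2}\Big(\int_{J_k}f_k\dd x\Big)\one_{I_k}.
\]
Then $\norm{(Bf)_k}_1\le\varepsilon_k\norm{f_k'}_1$ for $f\in\dom(A)$, so $B$ is bounded for the graph norm. By Fubini's theorem, $\int_0^\infty\norm{(BT(s)f)_k}_1\dd s\le\varepsilon_k\norm{f_k}_1$, so \ref{H2} holds with $q=\frac12$. The $k$-th block of $B$ has norm $\varepsilon_k/(\delta_kh_k)$. Hence, on both $X$ and $V$,
\[
 \norm{BT(t)f}\le b(t)\norm{f},\qquad b(t)\coloneqq\sup\Big\{\frac{\varepsilon_k}{\delta_kh_k}:h_k>t\Big\},
\]
where $\sup\emptyset\coloneqq0$. In particular, $\int_0^1b(t)\dd t\le\sum_k\varepsilon_k/\delta_k$.

We bound $S$ from below by means of eigenvectors. Fix $k$ and $\lambda\ge0$. Let $f\in\dom(A)$ have the single non-zero component $f_k(x)=\int_0^xe^{\lambda(x-y)}\one_{I_k}(y)\dd y$. Then the $k$-th component of $(A+B)f+\lambda f$ equals $(\chi(\lambda)-1)\one_{I_k}$, where
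\[
 \chi(\lambda)\coloneqq\frac{\varepsilon_k}{(\delta_kh_k)^2}\int_{J_k}\int_{I_k}e^{\lambda(x-y)}\dd y\dd x\ge\varepsilon_ke^{\lambda(1-2\delta_k)h_k}.
\]
Since $\chi(0)=\varepsilon_k<1$, we have $\chi(\lambda)=1$ for some $\lambda\le\log(1/\varepsilon_k)/((1-2\delta_k)h_k)$. For this $\lambda$ we have $S(t)f=e^{-\lambda t}f$, and so
\begin{equation}\label{eq:lower}
 \log\norm{S(t)}_{X\to V}\ge\log\phi(h_k)-\frac{t\log(1/\varepsilon_k)}{(1-2\delta_k)h_k}\qquad(k\in\bbN,\ t>0).
\end{equation}

(a) Take $\delta_k=\frac14$ and $\varepsilon_k=2^{-k}$, so that $b\in L^1(0,1)$. Choose $h_k\le\frac12$ with $\phi(h_k)\ge2^{5k}\phi(2h_k)$. Then \eqref{eq:lower} gives $\norm{S(2h_k)}_{X\to V}\ge2^{-4k}\phi(h_k)\ge2^k\phi(2h_k)$.

(b) Take $\delta_k$ and $\varepsilon_k$ as in (a), and choose $h_k$ with $h_k\log\phi(h_k)\ge k^2$. The right-hand side of \eqref{eq:lower} is at least $(k^2-2tk\log2)/h_k$, which tends to $\infty$.

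(c) Choose $h_k\le e^{-4}$ tending to $0$ and realising the limit superior in $\tau_\beta(\phi)$. Take $\delta_k=1/\log(1/h_k)$ and $\varepsilon_k=\delta_kh_k^{1-\beta}$. Then $b(t)\le t^{-\beta}$, and for $\beta=0$ all blocks of $B$ have norm $1$. The right-hand side of \eqref{eq:lower} equals
\[
 \frac{\log(1/h_k)}{h_k}\Big(\frac{h_k\log\phi(h_k)}{\log(1/h_k)}-(1-\beta)t+o(1)\Big),
\]
which tends to $\infty$ if $t<\tau_\beta(\phi)$.
\end{proof}

\subsection{Feedback into the next interval}

The next example is modelled on a pure birth process that does not explode. It shows that log-integrability cannot be weakened in Theorem~\ref{thm:one}(a).

\begin{theorem}\label{thm:cascade}
Let $\phi$ be a rate that is not log-integrable, and let $q\in(0,1)$. There are $X,V,T,B$ satisfying \ref{H1} and \eqref{eq:MV}, with this $q$, such that $S$ and $T$ are contractive on $V$ but $S(t)X\not\subseteq V$ for every $t>0$.
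\end{theorem}

\begin{proof}
Let $h_k\coloneqq\frac12a_k(\log(1/q))$. These numbers are positive, because $\phi$ is unbounded, and they do not increase. We have $\phi(h_k)\ge q^{-k}$, and $\sum_kh_k=\infty$ by \eqref{eq:layer}. Take $m_k=q^k$ and $w_k=1$, and define
\[
 (Bf)_1\coloneqq0,\qquad(Bf)_{k+1}\coloneqq\frac{f_k(h_k)}{h_{k+1}}\one_{(0,h_{k+1})}.
\]
For $f\in\dom(A)$ we have $\norm{Bf}_X\le q\norm{Af}_X$ and $\int_0^\infty\norm{BT(s)f}_X\dd s=q\norm{f}_X$. So \eqref{eq:MV} holds. The positive elements of $\dom(A)$ are dense in the positive cone of $X$, and hence $S$ is positive by \eqref{eq:dyson}.

Let $0\le f\in\dom(A)$ and $u(t)\coloneqq S(t)f$. Write $j_k(t)\ge0$ for the value of $u_k(t)$ at $h_k$, and put $j_0\coloneqq0$. The equation $u'=(A+B)u$ gives $\frac{\mathrm d}{\mathrm dt}\int u_k\dd x=j_{k-1}-j_k$. Therefore
\[
 \mu_n(t)\coloneqq\sum_{k\le n}\int_0^{h_k}u_k(t)\dd x
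\]
does not increase in $t$. By density, $\mu_n(t)\le\mu_n(0)$ for all positive $f\in X$. Letting $n\to\infty$ and using positivity, we see that $S$ is contractive on $V$.

Now fix $l\in\bbN$ and a positive $f\in\dom(A)$ with $\norm{f}_V=1$ whose only non-zero component is $f_l$. For $n>l$ define $d_n\coloneqq h_n$ and $d_k\coloneqq d_{k+1}+h_k-h_{k+1}/2$ for $k<n$. Then $d_1\ge\dots\ge d_n$. Set
\[
 \Psi(t)\coloneqq\sum_{k\le n}\int_0^{h_k}(d_k-x)u_k(t)(x)\dd x .
\]
Integration by parts yields
\[
 \Psi'=\sum_{k\le n}\Big((d_k-h_k/2)j_{k-1}-(d_k-h_k)j_k\Big)-\mu_n=-\mu_n\ge-1,
\]
since the boundary terms cancel by the choice of $d_k$. Hence
\[
 d_1\norm{S(t)f}_V\ge\Psi(t)\ge\Psi(0)-t\ge d_l-h_l-t .
\]
The difference $d_1-d_l$ does not depend on $n$, whereas $d_1\ge\frac12\sum_{k\le n}h_k\to\infty$ as $n\to\infty$. It follows that $\norm{S(t)f}_V\ge1$. Since $\norm{f}_X=q^l$ and $l$ is arbitrary, $\norm{S(t)}_{X\to V}=\infty$.
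\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-rates}]
Parts (a) and (c) follow from parts (a) and (b), respectively, of Theorems~\ref{thm:MV} and~\ref{thm:sharp}. Part (b) follows from Proposition~\ref{prop:powers} and Theorems~\ref{thm:one}(a) and~\ref{thm:cascade}. The hypotheses of (d) imply \ref{H4} with $\beta=0$, and its growth condition says that $\tau_0(\phi)=0$. So (d) follows from Theorems~\ref{thm:MV}(c) and~\ref{thm:sharp}(c).
\end{proof}

\begin{remark}
These examples establish optimality among all $C_0$-semigroups. We do not claim that the thresholds remain optimal for analytic or self-adjoint semigroups.
\end{remark}

\section{Applications and examples: eventually positive semigroups}\label{sec:positivity}

Let $E$ be a complex Banach lattice, and let $u\in E_+$ and $\psi\in E'_+$. The principal ideals $E_u$ and $E'_\psi$ carry their gauge norms; thus $\norm{x}_{E_u}=\inf\{c>0:|x|\le cu\}$. We write $\psi\otimes u$ for the operator $x\mapsto\langle\psi,x\rangle u$, and $\spb(G)$ for the spectral bound of $G$. An operator is \emph{real} if it preserves the real part of $E$. For $U\in\calL(E)$ put
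\[
 \norm{U}_*\coloneqq\max\big\{\norm{U}_{E\to E},\ \norm{U}_{E_u\to E_u},\ \norm{U'}_{E'_\psi\to E'_\psi}\big\}.
\]
Daners and Gl\"uck \cite{DGcriterion} obtained uniform eventual positivity from smoothing conditions on a semigroup and its dual. We combine their factorisation argument with Lemma~\ref{lem:expansion}, which applies to dual semigroups because it needs no strong continuity.

\begin{theorem}\label{thm:positivity}
Let $T$ be a real $C_0$-semigroup on $E$ with $\sup_{t\le1}\norm{T(t)}_*<\infty$. Assume that, for some log-integrable rate $\phi$,
\[
 \norm{T(t)}_{E\to E_u}\le\phi(t),\qquad\norm{T(t)'}_{E'\to E'_\psi}\le\phi(t)\qquad(0<t\le1).
\]
Assume also that, for some $\lambda_0\in\bbR$ and $c>0$, the operators $e^{-\lambda_0t}T(t)$ converge in $\calL(E)$ as $t\to\infty$ to a rank-one operator $P\ge c\,\psi\otimes u$.

Then there are $\delta,\tau>0$ with the following property. If $G$ generates a real $C_0$-semigroup $S$ with $\sup_{t\le1}\norm{S(t)-T(t)}_*\le\delta$, then
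\[
 e^{-t\spb(G)}S(t)\ge\frac c2\,\psi\otimes u\qquad\text{for all }t\ge\tau .
\]
\end{theorem}

\begin{proof}
After rescaling, we may assume $\lambda_0=0$. Let $\delta\le\frac12$. All constants below are independent of $S$.

\emph{Step 1: smoothing.} Apply case (a) of Lemma~\ref{lem:expansion} to the pairs $(E,E_u)$ and $(E',E'_\psi)$. We take $N=K=h_*=r_0=1$, $q=\frac12$, and one fixed sequence as in \eqref{eq:steps} with sum less than $1$. This bounds $\norm{S(1)}_{E\to E_u}$ and $\norm{S(1)'}_{E'\to E'_\psi}$ by a constant. The identity $R(2)=R(1)S(1)+T(1)R(1)$ and the same identity for the dual semigroups then give
\begin{equation}\label{eq:R2}
 \norm{R(2)}_{E\to E_u}+\norm{R(2)'}_{E'\to E'_\psi}=O(\delta).
\end{equation}

\emph{Step 2: the spectrum.} Since $T(t)\to P$, the operator $P$ is a projection with $T(t)P=PT(t)=P$. Also $T(1)(I-P)$ has spectral radius less than some $r<1$. By the stability of separated parts of the spectrum \cite[Theorem~IV.3.16]{Kato}, the following holds for small $\delta$. The spectrum of $S(1)$ consists of an algebraically simple eigenvalue $\mu$ and a subset of $\{|z|<r\}$. If $P_S$ is the spectral projection for $\mu$, then $\mu\to1$ and $P_S\to P$ as $\delta\to0$, uniformly in $S$. The Cauchy integral over $|z|=r$ gives $\norm{S(n)(I-P_S)}\le c_1r^n$ for all $n\ge0$.

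The projection $P_S$ is real and commutes with $S$. Hence $S(t)P_S=e^{\lambda t}P_S$ for some $\lambda\in\bbR$ with $e^\lambda=\mu$. For small $\delta$ we have $\mu\ge r^{1/2}$, and so
\[
 \norm{e^{-\lambda t}S(t)-P_S}\le c_2r^{t/2}\qquad(t\ge0).
\]
Consequently $\lambda=\spb(G)$. Moreover, $U_t\coloneqq e^{-\lambda(t+4)}S(t)$ tends to $P$ in $\calL(E)$ as $t\to\infty$ and $\delta\to0$, uniformly in $S$.

\emph{Step 3: the lower bound.} For $F_1,F_2,F_3\in\calL(E)$ and $x\in E$, duality gives $\norm{F_3x}\le\norm{F_3'}_{E'\to E'_\psi}\langle\psi,|x|\rangle$. Therefore
\[
 |F_1F_2F_3x|\le\norm{F_1}_{E\to E_u}\norm{F_2}_{E\to E}\norm{F_3'}_{E'\to E'_\psi}\langle\psi,|x|\rangle u
\]
whenever these norms are finite. Since $P=T(2)PT(2)$, we can write
\[
 e^{-\lambda(t+4)}S(t+4)-P=R(2)U_tS(2)+T(2)(U_t-P)S(2)+T(2)PR(2).
\]
By \eqref{eq:R2} and Step 2, each term contains one small factor and two bounded ones. For small $\delta$ and large $t$, we thus have $|e^{-\lambda(t+4)}S(t+4)x-Px|\le\frac c2\langle\psi,x\rangle u$ for all $x\in E_+$. As all these operators are real, the assertion follows.
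\end{proof}

\begin{remark}
Theorem~\ref{thm:positivity} contains the lower bound of \cite[Theorem~5.1]{AM}, with constants that no longer depend on the perturbation parameter $\kappa$. In that result $E=L^2$, the operator $A$ is real and self-adjoint, $B$ is real and symmetric, and \ref{H1}--\ref{H3} hold with $V=E_u$ and a power rate. It is shown there that $\spb(A)$ is an isolated simple eigenvalue whose eigenvector dominates a positive multiple of $u$. By the spectral theorem, our convergence hypothesis holds with $\psi=u$. The unit ball of $E_u$ is closed in $E$, so $W=E_u$ with equivalent norms by Proposition~\ref{prop:W}. By \eqref{eq:variation} and Lemma~\ref{lem:W}(a), the semigroups generated by $A+\kappa B$ tend to $T$ in $\calL(E)$ and $\calL(E_u)$ as $\kappa\to0$, uniformly on $[0,1]$. The dual conditions follow from self-adjointness.
\end{remark}

\begin{thebibliography}{99}

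\bibitem{AM} S.~Arora and J.~Mui, \emph{Smoothing of operator semigroups under relatively bounded perturbations}, arXiv:2501.18556 (2025).

\bibitem{Batty} C.~J.~K. Batty, \emph{Differentiability of perturbed semigroups and delay semigroups}, Banach Center Publ. \textbf{75} (2007), 39--53.

\bibitem{CRB} J.~W. Cholewa and A.~Rodr\'iguez-Bernal, \emph{On linear Schr\"odinger parabolic problems in Morrey spaces}, arXiv:2407.16605 (2024).

\bibitem{Coulhon} T.~Coulhon, \emph{Dimension \`a l'infini d'un semi-groupe analytique}, Bull. Sci. Math. \textbf{114} (1990), 485--500.

\bibitem{DGcriterion} D.~Daners and J.~Gl\"uck, \emph{A criterion for the uniform eventual positivity of operator semigroups}, Integral Equations Operator Theory \textbf{90} (2018); arXiv:1801.05179.

\bibitem{DGperturbation} D.~Daners and J.~Gl\"uck, \emph{Towards a perturbation theory for eventually positive semigroups}, J. Operator Theory \textbf{79} (2018); arXiv:1703.10108.

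\bibitem{Davies1986} E.~B. Davies, \emph{Perturbations of ultracontractive semigroups}, Quart. J. Math. Oxford (2) \textbf{37} (1986), 167--176.

\bibitem{DaviesBook} E.~B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DHW} B.~D. Doytchinov, W.~J. Hrusa and S.~J. Watson, \emph{On perturbations of differentiable semigroups}, Semigroup Forum \textbf{54} (1997), 100--111.

\bibitem{EN} K.-J. Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LY} A.~Lasota and J.~A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem{Lunardi} A.~Lunardi, \emph{Interpolation Theory}, 3rd ed., Edizioni della Normale, 2018.

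\bibitem{Renardy} M.~Renardy, \emph{On the stability of differentiability of semigroups}, Semigroup Forum \textbf{51} (1995), 343--346.

\bibitem{Schaefer} H.~H. Schaefer, \emph{Banach Lattices and Positive Operators}, Springer, 1974.

\bibitem{Schwerdt} C.~Schwerdt, \emph{Ultracontractivity of heat semigroups in $L^2(\Omega)$ with non-local Robin boundary conditions using Nash's inequality}, arXiv:2605.13413 (2026).

\end{thebibliography}

\appendix

\section{An enlargement of the target space}\label{app:W}

The space $W$ from \eqref{eq:W} is a variant of the Gagliardo completion used in interpolation theory.

\begin{proposition}\label{prop:W}
Let $T$ be a $C_0$-semigroup on $X$ with generator $A$. Assume \ref{H1} and $\norm{T(t)}_{V\to V}\le C$ for $t\in[0,1]$.
\begin{enumerate}[\upshape(a)]
\item The function $\norm{\cdot}_W\colon X\to[0,\infty]$ is lower semicontinuous, and $W$ is a Banach space continuously embedded in $X$. Moreover, $\norm{v}_W\le C\norm{v}_V$ for $v\in V$, and $\norm{T(t)}_{W\to W}\le C$ for $t\in[0,1]$.
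\item If $f\colon[0,t]\to X$ is continuous, then $\norm{\int_0^tf(s)\dd s}_W\le\int_0^t\norm{f(s)}_W\dd s$.
\item Every $x\in W$ is the limit in $X$ of vectors $x_n\in V\cap\dom(A)$ with $\norm{x_n}_V\le\norm{x}_W$.
\item If $y\in T(h)X$ for some $h>0$, then $\norm{y}_V\le\norm{y}_W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $T(r)\in\calL(X,V)$ for $r>0$, the function $\norm{\cdot}_W$ is a supremum of continuous seminorms on $X$. Hence it is lower semicontinuous. As $T(r)x\to x$ in $X$ for $r\downarrow0$, it dominates a positive multiple of $\norm{\cdot}_X$. A Cauchy sequence in $W$ therefore converges in $X$, and by lower semicontinuity it converges in $W$. The two estimates follow from $\norm{T(r)}_{V\to V}\le C$ and $T(r)T(t)=T(t)T(r)$.

(b) The function $\norm{f(\cdot)}_W$ is lower semicontinuous, and so measurable. For $r\in(0,1]$, the map $T(r)f(\cdot)$ is continuous with values in $V$. Thus
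\[
 \Big\lVert T(r)\int_0^tf(s)\dd s\Big\rVert_V\le\int_0^t\norm{T(r)f(s)}_V\dd s\le\int_0^t\norm{f(s)}_W\dd s .
\]
Take the supremum over $r$.

(c) For $r>h>0$ we have $T(r)x=T(h)T(r-h)x$. So $r\mapsto T(r)x$ is continuous from $(0,1]$ to $V$, and it is bounded by $\norm{x}_W$. Hence $x_n\coloneqq n\int_0^{1/n}T(r)x\dd r$ exists as a Bochner integral in $V$, and $\norm{x_n}_V\le\norm{x}_W$. Finally, $x_n\in\dom(A)$ and $x_n\to x$ in $X$, as for every $C_0$-semigroup.

(d) If $y=T(h)z$, then $T(r)y=T(h)T(r)z\to y$ in $V$ as $r\downarrow0$.
\end{proof}

\end{document}
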